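\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\hE}{\widehat E}
\newcommand{\hH}{\widehat H}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cdt}{\,\cdot\,}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}

\begin{document}

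\title{Uniqueness of Generalized Differential Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Differential cohomology, differential character, uniqueness, integration, flat class, ring structure, Spanier--Whitehead category}
\subjclass[2020]{55N20, 53C08, 55P42}

\begin{abstract}
We extend the uniqueness theorem for differential characters to arbitrary spectra.
On compact manifolds, any two differential cohomology theories with integration over the same spectrum are isomorphic.
On all manifolds this holds for countable coefficients and can fail for coefficients of cardinality $\aleph_1$.
The isomorphism is unique precisely if no two consecutive rational homotopy groups are nonzero.
This removes the hypothesis of rational evenness from the uniqueness theorem of Bunke and Schick.
We also treat flat classes, theories without integration, and the ring structure.
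\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $E$ be a spectrum.
A differential cohomology theory over $E$ assigns abelian groups $\hE^n(M)$ to each manifold $M$.
An element $x\in\hE^n(M)$ has a \emph{characteristic class} $c(x)\in E^n(M)$ and a \emph{curvature} $\curv(x)$, which is a closed form with coefficients in $\pi_*E\otimes\R$.
The differential characters of Cheeger and Simons \cite{CS85} are such a theory over $H\Z$.
Hopkins and Singer \cite{HS05} constructed one over every $E$.
There are often several models, and one wants to know whether the axioms force them to be isomorphic.

For $E=H\Z$ they do.
Simons and Sullivan \cite{SS08} proved uniqueness up to unique isomorphism, and B\"ar and Becker \cite[Thms.~5.11 and 5.14]{BB14} obtained the isomorphism from an explicit formula.
Bunke and Schick \cite[Thm.~3.10]{BS10}, \cite{BS10c} proved uniqueness for theories with an \emph{integration} over $S^1$, provided that $E$ is \emph{rationally even}, i.e., $\pi_sE\otimes\Q=0$ for odd $s$.
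They also require the coefficient groups to be countable, and finitely generated if the theories are defined on compact manifolds only.
They leave open whether evenness matters.
Without it, their comparison map need not be additive; Upmeier \cite{U12} showed that it still gives an equivalence of associated monoidal groupoids.
In the absence of integration, uniqueness holds for even $K$-theory by Hu \cite{Hu22} and fails for odd $K$-theory by \cite[Sec.~6]{BS10}.
See also \cite{M20,St11} on the axiomatic problem.

We show that evenness is not needed.
\emph{On compact manifolds, any two differential cohomology theories with integration over an arbitrary spectrum are isomorphic.
On all manifolds the same is true if the coefficient groups are countable} (Theorem~\ref{thm:I}).
The last hypothesis cannot be dropped.
We construct a counterexample with coefficients of cardinality $\aleph_1$, using no set theory beyond ZFC (Theorem~\ref{thm:counter}).

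The remaining questions are governed by the \emph{rational support}
\[
\Gamma(E):=\{s\in\Z\mid \pi_sE\otimes\Q\neq0\}.
\]
If $\Gamma(E)$ contains no two consecutive integers, then there is exactly one isomorphism, on either category of manifolds and for coefficients of any size.
Otherwise every theory has nontrivial automorphisms (Theorem~\ref{thm:II}).
Wherever uniqueness holds, the \emph{flat classes} are canonically identified with $E$-cohomology with coefficients in $\R/\Z$ (Corollary~\ref{cor:flat}).

The axioms of \cite{SS08,BB14} involve flat classes but no integration.
They give uniqueness up to unique isomorphism in all degrees whenever $\Gamma(E)$ has at most one element.
The \emph{ring structure} is unique whenever $s+s'+1\notin\Gamma(E)$ for all $s,s'\in\Gamma(E)$.
Both conditions are optimal among conditions on the rational support (Corollary~\ref{cor:sharp} and Theorem~\ref{thm:ring}).

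The method is as follows.
The difference of two theories is an extension of $E$ by the functor $T$ of flat, topologically trivial classes.
Integration turns it into an extension of additive functors on a category of spectra.
There $E$ has projective dimension at most one, while $T$ is a quotient of real cohomology.
Together these two facts force the extension to split.

As in \cite{SS08,BS10,Hu22}, we work with finite-dimensional manifolds.
For $H\Z$, the theorem of \cite{BB14} also covers stratifolds and certain infinite-dimensional spaces, which are not considered here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differential cohomology}

\subsection{Definitions}
Manifolds are smooth, finite-dimensional and second countable, and they may have corners.
Let $\cM$ be either the category of all manifolds or that of compact manifolds.
Let $\cW$ be the homotopy category of countable finite-dimensional CW complexes in the first case, and of finite CW complexes in the second.
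Regular neighborhoods and smooth approximation show that the smooth homotopy category of $\cM$ is equivalent to $\cW$.
We therefore regard homotopy invariant functors on $\cM$ as functors on $\cW$.

Fix a spectrum $E$.
Give $V_s:=\pi_sE\otimes\R$ the cohomological degree $-s$ and put
\[
\Omega^n(M;V):=\bigoplus_s\Omega^{n+s}(M;V_s),\qquad
H^n(X;V):=\prod_sH^{n+s}(X;V_s).
\]
Locally, a form is required to take values in a finite-dimensional subspace.
The Chern--Dold character $\ch$ and its cofiber $E_{\R/\Z}$ give a long exact sequence
\[
\cdots\to H^{n-1}(X;V)\xrightarrow{r}E^{n-1}_{\R/\Z}(X)\xrightarrow{\beta}E^n(X)\xrightarrow{\ch}H^n(X;V)\to\cdots.
\]
Let $\Omega^n_E(M)$ be the group of closed forms whose class lies in $\im(\ch)$, and set
\[
T^n(X):=H^{n-1}(X;V)/\ch\big(E^{n-1}(X)\big).
\]
Each cohomology theory has an integration $\int:E^{n+1}(X\times S^1)\to E^n(X)$.
It vanishes on pull-backs from $X$ and is the desuspension on pull-backs from $X_+\wedge S^1$.
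On forms we use the convention $\int\omega\wedge dt=\omega$, so that $\int$ commutes with $d$.

\begin{definition}[Differential cohomology theory]
A \emph{theory of degree $n$} over $E$ is a contravariant functor $\hE^n$ from $\cM$ to abelian groups with natural homomorphisms
\[
\curv:\hE^n\to\Omega^n_{cl}(\cdt;V),\qquad c:\hE^n\to E^n,\qquad \iota:\Omega^{n-1}(\cdt;V)\to\hE^n.
\]
We require that $\curv\circ\iota=d$, that $\curv(x)$ represents $\ch(c(x))$, and that $\iota$ and $c$ induce an exact sequence
\[
0\to\Omega^{n-1}(M;V)/\Omega_E^{n-1}(M)\to\hE^n(M)\to E^n(M)\to0.
\]
A \emph{theory} $\hE$ consists of a theory of each degree.
An \emph{isomorphism} is a natural homomorphism which commutes with $\curv$, $c$ and $\iota$.
It is bijective by the five lemma.
\end{definition}

Via $\iota$ we identify $T^n(M)$ with $\ker(\curv)\cap\ker(c)$.

\begin{definition}[Integration]
An \emph{integration} on $\hE$ consists of natural homomorphisms $\int:\hE^{n+1}(M\times S^1)\to\hE^n(M)$ which commute with $\curv$, $c$ and $\iota$ and vanish on pull-backs from $M$.
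\end{definition}

\begin{definition}[Character functor]
An \emph{inclusion of flat classes} is a natural homomorphism $j:E^{n-1}_{\R/\Z}\to\hE^n$ with $\curv\circ j=0$, $c\circ j=\beta$, and $j(r[\rho])=\iota(\rho)$ for closed forms $\rho$.
A theory of degree $n$ together with such a $j$ is called a \emph{character functor}.
\end{definition}

By the five lemma, $j$ is an isomorphism onto $\ker(\curv)$.
Isomorphisms of theories with integration, or of character functors, must also commute with $\int$, or with $j$, respectively.

\begin{remark}\label{rem:HS}
\emph{Relation to the literature.}
The first two definitions are those of \cite{BS10}, except that we do not need $\int$ to change sign under the reflection of $S^1$.
For $H\Z$ and a suitable sign of $\beta$, character functors are the theories of \cite{SS08} and \cite[Def.~5.9]{BB14}, on manifolds.
For every $E$, the Hopkins--Singer construction gives a theory with integration, together with an inclusion of flat classes commuting with $\int$; see \cite[Sec.~4]{HS05}, \cite[Sec.~5]{BS10} and \cite[Sec.~4]{Bu12}.
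We use this only for the existence statement in Corollary~\ref{cor:flat} and, for Eilenberg--MacLane spectra, in the counterexamples.
\end{remark}

\subsection{The comparison functor}
Let $\hE$ and $\hE'$ be two theories over $E$.
We form their Baer difference
\[
D^n(M):=\frac{\{(x,x')\in\hE^n(M)\times\hE'^n(M)\mid c(x)=c'(x'),\ \curv(x)=\curv'(x')\}}{\{(\iota(\rho),\iota'(\rho))\mid\rho\in\Omega^{n-1}(M;V)\}}.
\]
Extension groups were previously applied to the uniqueness problem by Mata \cite{M20}.

\begin{lemma}[Comparison]\label{lem:D}
The functor $D^n$ is homotopy invariant.
The maps $\tau\mapsto[0,\tau]$ and $[x,x']\mapsto c(x)$ give a natural exact sequence
\begin{equation}\label{eq:D}
0\to T^n\to D^n\to E^n\to0.
\end{equation}
Isomorphisms $\Phi:\hE^n\to\hE'^n$ correspond bijectively to natural additive splittings $\sigma:E^n\to D^n$, by the rule $\sigma(c(x))=[x,\Phi(x)]$.
\end{lemma}

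\begin{proof}
a)
Let $x\in\hE^n(M\times[0,1])$ and let $i_0,i_1$ be the inclusions of the ends.
Since $E^n$ is homotopy invariant, $x=\pr^*i_0^*x+\iota(\rho)$ for some $\rho$.
The usual homotopy operator $K$ on forms satisfies $dK+Kd=i_1^*-i_0^*$ and $K\pr^*=0$.
Thus
\[
i_1^*x-i_0^*x=\iota(Kd\rho)=\iota(K\curv(x)).
\]
The same formula holds in $\hE'$, so $i_0^*=i_1^*$ on $D^n$.

b)
Any two lifts $x,x'$ of a class in $E^n(M)$ have cohomologous curvatures.
Adding some $\iota'(\rho)$ to $x'$ makes the curvatures equal, so $D^n\to E^n$ is onto.
An element of the kernel can be written as $[0,\iota'(\rho)]$ with $\rho$ closed.
It vanishes if and only if $\rho\in\Omega^{n-1}_E(M)$.
This proves \eqref{eq:D}.

c)
Let $x\in\hE^n(M)$ and let $[y,y']\in D^n(M)$ lie over $c(x)$.
Then $x=y+\iota(\rho)$ for some $\rho$, and $x':=y'+\iota'(\rho)$ satisfies $[x,x']=[y,y']$.
Since $\ker\iota=\ker\iota'$, there is only one such $x'$.
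Hence a splitting $\sigma$ determines a map $\Phi$ by the stated rule.
By the uniqueness of $x'$, this map is additive and natural and satisfies $\Phi\circ\iota=\iota'$.
It preserves $\curv$ and $c$ by construction.
Conversely, if $\Phi$ is an isomorphism, then $[x,\Phi(x)]$ depends only on $c(x)$ and defines a splitting.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stabilization}

Let $\cS$ be the Spanier--Whitehead category of $\cW$.
Its objects are the formal desuspensions $\Sigma^{-n}X$ of pointed complexes $X\in\cW$, and
\[
\cS(\Sigma^{-n}X,\Sigma^{-m}X')=\colim_k\,[\Sigma^{k-n}X,\Sigma^{k-m}X'].
\]
Since the complexes are finite-dimensional, the Freudenthal theorem identifies $\cS$ with a full triangulated subcategory of the homotopy category of spectra.
Let $\cA$ be the abelian category of contravariant additive functors from $\cS$ to abelian groups.
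Its projective objects are the summands of direct sums of representable functors.

We write a tilde for the kernel of restriction to the base point.
Evaluating $\widetilde E^n$, $\widetilde H^{n-1}(\cdt;V)$ and $\widetilde T^n$ on $X$ defines the values on $\Sigma^{-n}X$ of three objects $E$, $H$ and $T$ of $\cA$.
Thus $E(Y)=[Y,E]$, and $T$ is a quotient of $H$.
The rational Hurewicz theorem and the universal coefficient theorem give
\begin{equation}\label{eq:H}
H(Y)=\prod_s\Hom(\pi_{s-1}Y,V_s),\qquad Y\in\cS.
\end{equation}

\begin{prop}[Stable comparison]\label{prop:stable}
Two theories with integration determine an exact sequence
\begin{equation}\label{eq:Dst}
0\to T\to D\to E\to0
\end{equation}
in $\cA$.
Its splittings correspond bijectively to the isomorphisms of theories with integration.
\end{prop}

\begin{proof}
a)
Put $\int[x,x']:=[\int x,\int x']$.
This is compatible with \eqref{eq:D} and vanishes on pull-backs from $M$.
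An isomorphism commutes with $\int$ if and only if the corresponding splittings do.

For pointed $X$ let $q:X\times S^1\to\Sigma X$ be the quotient map.
By naturality we obtain
\begin{equation}\label{eq:desusp}
\textstyle\int\circ\, q^*:\widetilde D^{n+1}(\Sigma X)\to\widetilde D^n(X).
\end{equation}
The sequence \eqref{eq:D} remains exact on reduced groups, because these are natural direct summands.
On $\widetilde T$ and $\widetilde E$ the map $\int\circ\,q^*$ is the desuspension.
Hence \eqref{eq:desusp} is a natural isomorphism.

Set $D(\Sigma^{-n}X):=\widetilde D^n(X)$.
A morphism represented by $g:\Sigma^{k-n}X\to\Sigma^{k-m}X'$ acts by $g^*$ on $\widetilde D^k$, transported by \eqref{eq:desusp}.
This is independent of $k$ and yields an exact sequence \eqref{eq:Dst} of functors on $\cS$.
By the five lemma $D$ preserves finite direct sums, so it is additive.

b)
Splittings of \eqref{eq:D} in all degrees which commute with $\int$ restrict to a splitting of \eqref{eq:Dst}.
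Conversely, let $\sigma$ split \eqref{eq:Dst}.
Restriction $\widetilde D^n(X_+)\to D^n(X)$ is bijective by the five lemma, so $\sigma$ gives natural splittings of \eqref{eq:D}.
The two constructions are inverse to each other, since for pointed $X$ the map $X_+\to X$ induces the inclusion $\widetilde D^n(X)\subset D^n(X)$.

It remains to see that these splittings commute with $\int$.
Every class in $E^{n+1}(X\times S^1)$ is the sum of a pull-back from $X$ and a pull-back from $\Sigma X_+$.
On the first summand both $\int\circ\,\sigma$ and $\sigma\circ\int$ vanish.
On the second they agree because $\sigma$ commutes with \eqref{eq:desusp}.
\end{proof}

We need two facts about the functor $E\in\cA$.

\begin{lemma}[Projective dimension]\label{lem:pd}
Suppose that $\cM$ is the category of compact manifolds or that all groups $\pi_sE$ are countable.
Then there is an exact sequence $0\to P_1\to P_0\to E\to0$ in $\cA$ with $P_0$ and $P_1$ projective.
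\end{lemma}

\begin{proof}
a)
In the compact case $\cS$ is the category of finite spectra.
It has countably many isomorphism classes and countable morphism groups.
By a theorem of Neeman \cite[Thm.~5.1]{N97}, every cohomological functor on a triangulated category with these two properties has projective dimension at most one among additive functors.
For spectra see also \cite{ChS98}.
This applies to $[\cdt,E]$.

b)
Now let $\cM$ be the category of all manifolds and let the groups $\pi_sE$ be countable.
Represent $E$ by an $\Omega$-spectrum of countable CW complexes $E_k$ with cellular structure maps $\Sigma E_k\to E_{k+1}$.
Let $Y_k:=\Sigma^{-k}E_k^{(2k)}\in\cS$, where the superscript denotes the skeleton.
The structure maps give a sequence $Y_0\to Y_1\to\cdots$ over $E$.
By cofinality,
\[
\colim_k\cS(\Sigma^{-n}X,Y_k)=\colim_k\,[\Sigma^{k-n}X,E_k^{(2k)}]=\widetilde E^n(X).
\]
The last equality is cellular approximation, since $\dim\Sigma^{k-n}X<2k$ for large $k$.
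So we may take $P_0=P_1=\bigoplus_k\cS(\cdt,Y_k)$, with the identity minus the shift as the map between them.
\end{proof}

\begin{lemma}[Rational approximation]\label{lem:approx}
Let $E$ be arbitrary and $X\in\cS$.
Every map $u:X\to E$ factors as $X\to Y\xrightarrow{v}E$ with $Y\in\cS$, such that $v$ maps $\pi_*Y\otimes\Q$ isomorphically onto $u_*(\pi_*X\otimes\Q)$.
In particular, $\pi_*Y\otimes\Q$ is concentrated in the degrees $\Gamma(E)$, and it vanishes if $\ch(u)=0$.
\end{lemma}

\begin{proof}
Choose homogeneous elements of $\ker(u_*:\pi_*X\to\pi_*E)$ which form a basis of $\ker(u_*)\otimes\Q$.
They lie in a bounded range of degrees.
Their number is countable, and finite if $X$ is finite.
Hence they define a map $W\to X$ in $\cS$ from a wedge of spheres, and $u$ vanishes on $W$.
Let $Y$ be the cofiber and $v$ an extension of $u$.
The long exact homotopy sequence gives the first claim.
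The second follows because $\ch(u)$ is the homomorphism $\pi_*X\to\pi_*E\otimes\R$ induced by $u$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theories with integration}

We first prove that an isomorphism exists and then decide when it is unique.

\begin{thm}[Uniqueness of differential cohomology I]\label{thm:I}
Let $E$ be a spectrum.
Suppose that $\cM$ is the category of compact manifolds, or that $\cM$ is the category of all manifolds and all groups $\pi_sE$ are countable.
Then any two differential cohomology theories with integration over $E$ are isomorphic.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:stable} it suffices to show $\Ext^1_\cA(E,T)=0$.
With the resolution of Lemma~\ref{lem:pd}, this means that every morphism $\varphi:P_1\to T$ extends to $P_0$.
Since $P_1$ is projective, $\varphi$ lifts to a morphism $\psi:P_1\to H$.

For any $P\in\cA$, evaluation on spheres gives a natural map
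\begin{equation}\label{eq:eval}
\Hom_\cA(P,H)\to\prod_s\Hom\big(P(S^{s-1}),V_s\big).
\end{equation}
For representable $P$ it is bijective by the Yoneda lemma and \eqref{eq:H}.
Both sides turn direct sums into products, so it is bijective for every projective $P$.

Now $P_1(S^{s-1})\to P_0(S^{s-1})$ is injective and $V_s$ is divisible.
Thus the image of $\psi$ under \eqref{eq:eval} extends to the groups $P_0(S^{s-1})$.
Therefore $\psi$ extends to $P_0$, and composition with $H\to T$ gives an extension of $\varphi$.
\end{proof}

\begin{thm}[Uniqueness of differential cohomology II]\label{thm:II}
Let $E$ be any spectrum and let $\cM$ be either category of manifolds.
If $\Gamma(E)$ contains no two consecutive integers, then there is exactly one isomorphism between any two theories with integration.
Otherwise every theory with integration has a nontrivial automorphism.
\end{thm}

\begin{proof}
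a)
Suppose there are no consecutive integers in $\Gamma(E)$.
Let $u\in E(X)$ with $X\in\cS$.
By Lemma~\ref{lem:approx} and \eqref{eq:H} we can write $u=f^*v$ with $f:X\to Y$ and $T(Y)=0$.
Then $v$ has a unique lift $\bar v\in D(Y)$.
Any splitting of \eqref{eq:Dst} must satisfy $\sigma(u)=f^*\bar v$.
We take this as the definition.

Let $u=f'^*v'$ be a second such representation and let $Z$ be the cofiber of $(f,-f'):X\to Y\oplus Y'$.
The class $(v,v')$ extends to some $w\in E(Z)$.
Any lift $\bar w\in D(Z)$ restricts to $\bar v$ and $\bar v'$.
Since the two maps $X\to Z$ agree, $f^*\bar v=f'^*\bar v'$.
Thus $\sigma$ is well defined, and hence natural.
Two classes on $X$ can be pulled back along a single map $X\to Y_1\oplus Y_2$ with $T(Y_1\oplus Y_2)=0$.
There $D\to E$ is a group isomorphism, so $\sigma$ is additive.

b)
Suppose $s,s+1\in\Gamma(E)$ and let $u\in\pi_sE$ have infinite order.
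The image of $\pi_{s+1}E$ lies in $\pi_{s+1}E\otimes\Q$, a proper subset of $V_{s+1}$.
So there is a linear map $\lambda:V_s\to V_{s+1}$ such that $\lambda(u)$ is not in this image.
Extend $\lambda$ by zero and apply it to the coefficients of forms.
It lowers the degree by one, preserves closed and exact forms, and commutes with $\int$.
Hence
\[
\Phi(x):=x+\iota(\lambda\curv(x))
\]
is an automorphism.
It moves every lift of $u$ in $\hE^{-s}(\pt)$.
\end{proof}

\begin{cor}[Flat classes]\label{cor:flat}
A theory with integration admits at most one inclusion of flat classes $j:E^{*-1}_{\R/\Z}\to\hE^*$ commuting with $\int$.
It admits one under the hypotheses of Theorem~\ref{thm:I}, and also if $\Gamma(E)$ contains no two consecutive integers.
Every isomorphism of theories with integration preserves it.
\end{cor}

\begin{proof}
The difference of two such inclusions takes values in $T^*$ and vanishes on $\im(r)=\ker(\beta)$.
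It thus induces a morphism $\ker(\ch)\to T$ in $\cA$.
By Lemma~\ref{lem:approx}, each element of $\ker(\ch)$ is pulled back from some $Y$ with $\pi_*Y\otimes\Q=0$.
On such a $Y$ we have $\ch=0$ and $T(Y)=0$.
So the morphism vanishes.
This proves the first assertion, which implies the last.
For existence, transport $j$ from the Hopkins--Singer theory along an isomorphism.
\end{proof}

Since $c\circ j=\beta$, this also settles the compatibility with torsion classes which was left open in \cite[Sec.~3]{BS10c}.
For even $K$-theory the uniqueness of $j$ is due to Hu \cite{Hu22}.

\begin{example}\label{ex:K}
\emph{Algebraic $K$-theory.}
By Borel \cite{Bo74}, $\Gamma(K(\Z))=\{0,5,9,13,\dots\}$.
This spectrum is not rationally even, yet its differential cohomology theory with integration is unique up to unique isomorphism.
For a ring of integers with a unit of infinite order, the rational support of the $K$-theory spectrum contains $0$ and $1$.
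The theory is still unique, but it has automorphisms.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uncountable coefficients}

In this section we show that Theorem~\ref{thm:I} fails on noncompact manifolds without the countability hypothesis.
The following lemma is a torsion-free counterpart of an example of Bazzoni and \v S\v tov\'\i\v cek \cite{BaS13}.
Its last step adapts the argument that $\omega_1$ has cohomological dimension greater than one, compare \cite{Mi73}.

\begin{lemma}[Incoherent extensions]\label{lem:AB}
There are torsion-free abelian groups $A,B$ of cardinality at most $\aleph_1$, an increasing chain of countable subgroups $(C_\alpha)_{\alpha<\omega_1}$ with union $A$, and classes $e_\alpha\in\Ext(C_\alpha,B)$ with the following properties.
For $\alpha<\gamma$ the class $e_\gamma$ restricts to $e_\alpha$, but no class in $\Ext(A,B)$ restricts to all the $e_\alpha$.
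\end{lemma}

\begin{proof}
a)
Choose a strictly increasing chain $(F_\alpha)_{\alpha<\omega_1}$ of countable subfields of the $p$-adic field $\Q_p$.
Put $C_\alpha:=F_\alpha\cap\Z_p$ and $A:=\bigcup_\alpha C_\alpha$.
We have $C_\alpha=\Z+p^kC_\alpha$ for all $k$.
So every homomorphism $\varphi:C_\alpha\to\Z_p$ is multiplication by $\varphi(1)$.
If $\varphi$ is nonzero with image in $C_\mu$, it follows that $F_\alpha=C_\alpha[1/p]\subset F_\mu$.
Thus
\begin{equation}\label{eq:rigid}
\Hom(C_\alpha,C_\mu)=0\qquad\text{for }\mu<\alpha.
\end{equation}

b)
Using formal symbols $[\alpha]$ and $[\alpha,\gamma]$, define
\[
G_0:=\bigoplus_\alpha C_\alpha[\alpha],\qquad G_1:=\bigoplus_{\alpha<\gamma}C_\alpha[\alpha,\gamma],\qquad \partial(y[\alpha,\gamma]):=y[\gamma]-y[\alpha].
\]
Put $B:=\ker\partial$.
Let $\xi\in\Ext(\im\partial,B)$ be the class of $0\to B\to G_1\to\im\partial\to0$.
Since $\Ext^2$ vanishes for abelian groups, $\xi$ is the restriction of a class $e=(e_\alpha)$ in $\Ext(G_0,B)=\prod_\alpha\Ext(C_\alpha,B)$.
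We have $\partial^*e=0$, which says that $e_\gamma$ restricts to $e_\alpha$.

c)
Suppose all $e_\alpha$ come from one class on $A$.
Then $e$ is pulled back along the summation map $G_0\to A$.
This map kills $\im\partial$, so $\xi=0$.
Let $t:\im\partial\to G_1$ be a section of $\partial$ and put $w_{\alpha\gamma}:=t([\gamma]-[\alpha])$.
This is the value at $1$ of the homomorphism $C_\alpha\to G_1$, $y\mapsto t(y[\gamma]-y[\alpha])$.
By \eqref{eq:rigid}, $w_{\alpha\gamma}$ involves only symbols $[\mu,\nu]$ with $\mu\ge\alpha$.

Each $w_{0\alpha}$ is a finite sum.
By closing off in countably many steps, we find a limit ordinal $\delta<\omega_1$ such that $w_{0\alpha}$ involves only ordinals below $\delta$ whenever $0<\alpha<\delta$.
In $\partial w_{0\delta}=[\delta]-[0]$, the coefficients of the $[\nu]$ with $\nu\ge\delta$ add up to $1$.
Therefore $w_{0\delta}$ involves a symbol $[\mu,\nu]$ with $\mu<\delta\le\nu$.
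Choose $\alpha$ with $\mu<\alpha<\delta$.
This symbol occurs neither in $w_{0\alpha}$ nor in $w_{\alpha\delta}$, contradicting $w_{0\delta}=w_{0\alpha}+w_{\alpha\delta}$.
\end{proof}

\begin{thm}[Failure of uniqueness]\label{thm:counter}
Let $A$ and $B$ be as in Lemma~\ref{lem:AB}.
On the category of all manifolds there are two theories with integration over $E=HA\vee\Sigma HB$ which are not isomorphic, even if integration is disregarded.
\end{thm}

\begin{proof}
a)
A class $u\in H^n(M;A)$ induces a homomorphism $\bar u:H_n(M;\Z)\to A$.
Its image is countable and hence lies in some $C_\alpha$.
Put
\[
\theta(u):=\bar u^*e_\alpha\in\Ext(H_n(M;\Z),B)\subset H^{n+1}(M;B).
\]
This is independent of $\alpha$, natural and additive.
It commutes with $\int$, because $\int$ is induced by the chain map $z\mapsto z\times[S^1]$ and the universal coefficient sequence is natural.
Moreover, $\theta(u)$ vanishes in $H^{n+1}(M;B\otimes\R)$.
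Thus $\Theta(u,v):=(u,v+\theta(u))$ is a natural automorphism of
\[
E^n(M)=H^n(M;A)\oplus H^{n+1}(M;B)
\]
which commutes with $\int$ and satisfies $\ch\circ\,\Theta=\ch$.

Let $\hE^n=\hH^n(\cdt;A)\oplus\hH^{n+1}(\cdt;B)$ be the sum of the Hopkins--Singer theories.
Replacing $c$ by $\Theta\circ c$ and keeping all other data gives a second theory with integration, $\hE'$.

b)
Suppose $\Phi:\hE'^1\to\hE^1$ is an isomorphism.
Let $x\in\hH^1(M;A)$ have class $u$.
The second component of $\Phi(x,0)$ is flat and has class $\theta(u)$.
It depends only on $u$, since $\Phi$ commutes with $\iota$.
With $\overline B:=(B\otimes\R)/B$, we obtain a natural homomorphism
\[
\chi:H^1(M;A)\to H^1(M;\overline B)=\Hom(H_1(M;\Z),\overline B),\qquad\beta\circ\chi=\theta.
\]
For $M=S^1$ this is a homomorphism $g:A\to\overline B$.
Loops generate $H_1$, so naturality gives $\chi(u)=g\circ\bar u$ for all $M$ and $u$.

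Up to a fixed sign, $\beta$ is the connecting map $\Hom(\cdt,\overline B)\to\Ext(\cdt,B)$.
Let $e_A\in\Ext(A,B)$ be the image of $g$, taken with this sign.
Then $\theta(u)=\bar u^*e_A$.
Since $C_\alpha$ is countable, there is a manifold with $H_1(M;\Z)=C_\alpha$.
Choosing $u$ such that $\bar u$ is the inclusion, we see that $e_A$ restricts to $e_\alpha$ for every $\alpha$.
This contradicts Lemma~\ref{lem:AB}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Theories without integration}

We now turn to the axioms of \cite{SS08,BB14}.
The next theorem applies to $H\Z$ in every degree and to any rationally even spectrum in even degrees.
It thus contains \cite[Thm.~1.1]{SS08} and the uniqueness theorem of \cite{Hu22}.
The spectrum is not subject to any finiteness condition, and $\cM$ may be either category.

\begin{thm}[Uniqueness of character functors]\label{thm:char}
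Let $n\in\Z$ and $\Gamma=\Gamma(E)$.
Suppose that no element of $\Gamma+n-1$ is a sum of one or more nonnegative elements of $\Gamma+n$.
Then there is exactly one isomorphism between any two character functors of degree $n$ over $E$.
\end{thm}

\begin{proof}
a)
Call $Y\in\cW$ a \emph{test space} if its rational homology vanishes in all positive degrees belonging to $\Gamma+n-1$.
We show that any $u_1,u_2\in E^n(X)$ are the pull-backs of classes $v_1,v_2$ along a single map from $X$ to a test space, with $\ch(v_i)=0$ if $\ch(u_i)=0$.

Factor $u_i:\Sigma^{-n}X_+\to E$ through $F_i\in\cS$ as in Lemma~\ref{lem:approx}.
By adjunction, both classes are pulled back along a map $X\to Z:=\Omega^\infty\Sigma^n(F_1\oplus F_2)$.
If $\ch(u_i)=0$, then $F_i$ is rationally trivial, and so is the corresponding class on $Z$.
The rational homology of each component of $Z$ is the free graded commutative algebra on its rational homotopy \cite[Appendix]{MM65}.
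Its positive degrees are therefore sums of positive elements of $\Gamma+n$.
By hypothesis they avoid $\Gamma+n-1$.

The homotopy groups of $Z$ are countable, so we may take $Z$ to be a countable CW complex.
In the compact case we keep only the finitely many components met by $X$.
These are simple spaces with finitely generated homotopy groups, so we may assume that $Z$ has finite skeleta \cite[Thm.~4.5.2]{MP12}.
Let $d\ge\dim X$.
Let $Y$ consist of the $d$-skeleton of $Z$ and a set of $(d+1)$-cells whose boundaries form a basis of the rational cellular $d$-boundaries.
The rational homology of $Y$ agrees with that of $Z$ in degrees $\le d$ and vanishes above.
Thus $Y$ is a test space, and $X\to Z$ factors through it up to homotopy.

b)
Consider \eqref{eq:D} for the two character functors.
The map $\xi\mapsto[j(\xi),j'(\xi)]$ vanishes on $\im(r)$.
It therefore induces a natural splitting $\kappa$ of \eqref{eq:D} over $\im(\beta)=\ker(\ch)$.
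An isomorphism commutes with $j$ if and only if its splitting extends $\kappa$.
We must show that there is exactly one such splitting.

By hypothesis, $0$ and $1$ do not both lie in $\Gamma+n$.
Hence $\ch=0$ on $E^n(\pt)$ or $T^n(\pt)=0$.
In either case $\kappa$ extends to exactly one splitting $\sigma_0$ over the point.

c)
Call a lift $\bar u\in D^n(X)$ of $u$ \emph{normalized} if $\bar u|_x=\sigma_0(u|_x)$ for all points $x\in X$.
Sums and pull-backs of normalized lifts are normalized.
Let $X_0\subset X$ consist of one point in each component.
Restriction $T^n(X)\to T^n(X_0)=\prod_{x\in X_0}T^n(\pt)$ has a section, induced by the retraction $X\to X_0$.
Hence normalized lifts always exist.
For a test space this section is onto, because $H^{n-1}(\cdt;V)$ then has only its component of form degree zero.
On test spaces normalized lifts are therefore unique.

d)
Given $u\in E^n(X)$, write $u=f^*v$ with $f:X\to Y$ and $Y$ a test space.
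Put $\sigma(u):=f^*\bar v$, where $\bar v$ is the normalized lift.
Any natural splitting extending $\kappa$ restricts to $\sigma_0$ on the point, so it must be given by this formula.

Let $u=f'^*v'$ be a second representation.
By the Mayer--Vietoris sequence, $v$ and $v'$ extend to a class on the double mapping cylinder of $f$ and $f'$.
A normalized lift of this class restricts to $\bar v$ and $\bar v'$, whence $f^*\bar v=f'^*\bar v'$.
So $\sigma$ is well defined and natural.
It is additive by a).
Finally, if $\ch(u)=0$, then we may assume $\ch(v)=0$.
The lift $\kappa(v)$ is normalized, so $\sigma(u)=f^*\kappa(v)=\kappa(u)$.
\end{proof}

\begin{cor}[Range of the character axioms]\label{cor:sharp}
For a set $\Gamma\subset\Z$ the following are equivalent:
\begin{itemize}
\item[(i)] Over every spectrum with rational support $\Gamma$, and in every degree, there is exactly one isomorphism between any two character functors.
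\item[(ii)] $\Gamma$ has at most one element.
\end{itemize}
\end{cor}

\begin{proof}
Theorem~\ref{thm:char} shows that (ii) implies (i), because $m-1=km$ has no solution with $m\ge0$ and $k\ge1$.

Conversely, let $s<s'$ lie in $\Gamma$.
Put $m:=s'-s-1$ and $n:=m-s$.
Over $E=\bigvee_{i\in\Gamma}\Sigma^iH\Z$ we have the character functor $\hE^n=\bigoplus_{i\in\Gamma}\hH^{n+i}(\cdt;\Z)$.
Among its summands are $\hH^m$ and $\hH^{2m+1}$.
Let $\omega(x)$ be the curvature of the $\hH^m$-component of $x$.
For closed $2m$-forms $\rho$, we regard $\iota(\rho)$ as an element of the summand $\hH^{2m+1}$.
Note that $\omega(x)\wedge\omega(y)$ has integral periods, and that it is exact if $x$ or $y$ lies in the image of $\iota$ or $j$.

If $m$ is even, then $x\mapsto x+\iota(\frac12\omega(x)\wedge\omega(x))$ is therefore an automorphism.
It is nontrivial on $\mathbb{CP}^m$.

If $m$ is odd, we follow the idea of \cite[Sec.~6]{BS10} and change the addition:
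\[
x+'y:=x+y+b(x,y),\qquad b(x,y):=\iota\big(\tfrac12\omega(x)\wedge\omega(y)\big).
\]
Since $b$ is biadditive and symmetric with $b(x,x)=0$, this gives a second character functor.
An isomorphism to the first has the form $x\mapsto x+q(c(x))$, where $q:E^n\to T^n$ is a natural map of sets satisfying
\[
b(x,y)=q(c(x))+q(c(y))-q(c(x+y)).
\]
On $M=S^m\times S^m$, every class in $H^m(M;\Z)$ is pulled back from a finite $(2m+1)$-skeleton of $K(\Z,m)$.
There $H^{2m}(\cdt;\R)$ vanishes.
So the $\hH^{2m+1}$-component of $q$ vanishes on $H^m(M;\Z)$.
But $b$ is nonzero on lifts of the two generators, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ring structure}

Uniqueness of the product is known for $H\Z$, see \cite[Thm.~1.2]{SS08} and \cite[Cor.~6.5]{BB14}.
It is also known for rationally even spectra under the countability assumptions of \cite[Cor.~4.4]{BS10}.
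We do not address the existence of products.

Let $E$ be a homotopy commutative ring spectrum.
A theory is \emph{multiplicative} if $\hE^*$ takes values in graded commutative rings, $\curv$ and $c$ are ring homomorphisms, and $\iota(\rho)\cdot x=\iota(\rho\wedge\curv(x))$.
Graded commutativity then gives $x\cdot\iota(\rho)=(-1)^{|x|}\iota(\curv(x)\wedge\rho)$.
We first extend a construction of \cite[Sec.~4]{BS10} to all $E$.

\begin{lemma}[Integration from products]\label{lem:int}
Every multiplicative theory has an integration satisfying $\int(\pr^*w\cdot z)=w\cdot\int z$.
In particular, under the hypotheses of Theorem~\ref{thm:I}, any two multiplicative theories are additively isomorphic.
\end{lemma}

\begin{proof}
Choose $\hat e\in\hE^1(S^1)$ with curvature $dt$ whose class is the suspension of the unit.
We may assume that $\hat e$ vanishes at the base point.
Every $z\in\hE^{n+1}(M\times S^1)$ can be written as
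\begin{equation}\label{eq:dec}
z=\pr^*x+y\times\hat e+\iota(\rho).
\end{equation}
Put $\int z:=y+\iota(\int\rho)$.
If $z=0$, then $c(x)=0$ and $c(y)=0$, say $x=\iota(\xi)$ and $y=\iota(\eta)$.
It follows that $\pr^*\xi+\eta\wedge dt+\rho\in\Omega^n_E(M\times S^1)$.
Integrating gives $\eta+\int\rho\in\Omega^{n-1}_E(M)$, i.e., $y+\iota(\int\rho)=0$.
Thus $\int$ is well defined.
The axioms of an integration are read off from \eqref{eq:dec}.
The last formula follows on multiplying \eqref{eq:dec} by $\pr^*w$.
\end{proof}

\begin{thm}[Uniqueness of the ring structure]\label{thm:ring}
If $s+s'+1\notin\Gamma(E)$ for all $s,s'\in\Gamma(E)$, then there is exactly one multiplicative isomorphism between any two multiplicative theories over $E$.

Conversely, let $\Gamma\subset\Z$ contain $0$, $s$, $s'$ and $s+s'+1$.
Then some ring spectrum with rational support $\Gamma$ and finitely generated homotopy groups carries a continuum of pairwise nonisomorphic multiplicative theories.
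\end{thm}

\begin{proof}
a)
If $\Gamma(E)$ is empty, then $\hE=E$ and there is nothing to prove.
Otherwise the unit has infinite order, so $0\in\Gamma(E)$.
By hypothesis $\Gamma(E)$ then contains no consecutive integers, and $1\notin\Gamma(E)$.
Hence $\widetilde T^1(S^1)\cong T^0(\pt)=0$, and the class $\hat e$ in Lemma~\ref{lem:int} is unique.
By \eqref{eq:dec}, any multiplicative isomorphism commutes with the resulting integrations.
It must therefore be the isomorphism $\Phi$ of Theorem~\ref{thm:II}.

b)
We show that $\Phi$ is multiplicative.
The difference $\Phi(x\times x')-\Phi(x)\times\Phi(x')$ lies in $T^*(M\times M')$.
It vanishes if $x$ or $x'$ lies in the image of $\iota$.
So it defines a natural biadditive map
\[
\Delta:E^k(X)\times E^{k'}(X')\to T^{k+k'}(X\times X').
\]
By Lemma~\ref{lem:int} we have $\Delta(u,\int u')=\int\Delta(u,u')$.
Using graded commutativity, we see that the condition $\Delta(u,u')=0$ is preserved by pull-back and by integration in either variable.

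By Lemma~\ref{lem:approx}, every class arises by pull-back and repeated integration from a class $v\in\widetilde E^k(Y)$ such that $\widetilde H_*(Y;\Q)$ is concentrated in the degrees $\Gamma(E)+k$.
Let $v\in\widetilde E^k(Y)$ and $v'\in\widetilde E^{k'}(Y')$ be two such classes.
The hypothesis and the K\"unneth theorem give $\widetilde H^{k+k'-1}(Y\wedge Y';V)=0$.
Thus every element of $T^{k+k'}(Y\times Y')$ is a sum of pull-backs from the factors, and it is determined by its restrictions to $Y\times\pt$ and $\pt\times Y'$.
For $\Delta(v,v')$ these are $\Delta(v,0)=0$ and $\Delta(0,v')=0$.
Hence $\Delta=0$.

c)
For the converse, let $\Lambda=\Z\oplus N$ be the graded ring with $N\cdot N=0$, where $N$ is free on the following generators: $b$, $b'$ and $w$ of homotopy degrees $s$, $s'$ and $s+s'+1$, and one further generator in each degree from $\Gamma$.
Over the Eilenberg--MacLane ring spectrum $E=H\Lambda$ we have the multiplicative theory $\Lambda\otimes\hH^*(\cdt;\Z)$, with the Koszul sign rule.

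For $\xi,\eta\in\Lambda\otimes\Omega^*(M)$, compute the product $\xi\eta$ with the free graded commutative algebra on the generators of $N$ in place of $\Lambda$.
Let $bb'\otimes\alpha$ be its $bb'$-component and put $\mu(\xi,\eta):=w\otimes\alpha$.
The pairing $\mu$ is graded symmetric of degree $-1$ and vanishes if an argument is a scalar form.
For a scalar form $\gamma$,
\[
\mu(\gamma\xi,\eta)=(-1)^{|\gamma|}\gamma\mu(\xi,\eta),\quad
\mu(\xi\gamma,\eta)=\mu(\xi,\gamma\eta),\quad
\mu(\xi,\eta\gamma)=\mu(\xi,\eta)\gamma.
\]
For $t\in\R$ define
\[
x\cdot_ty:=x\cdot y+\iota\big(t\,\mu(\curv(x),\curv(y))\big).
\]
Associativity follows from the identity
\[
\mu(\xi,\eta)\zeta+\mu(\xi\eta,\zeta)=(-1)^{|\xi|}\xi\mu(\eta,\zeta)+\mu(\xi,\eta\zeta).
\]
To check it, let each argument be either scalar or $N$-valued.
If exactly one is scalar, the identity is one of the three rules above.
Otherwise all terms vanish.
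The remaining axioms hold because $\mu$ of two closed forms is closed, and is exact if one of them is exact.

Over the point, the product $\cdot_t$ of any two lifts of $b$ and $b'$ lies in $T^*(\pt)=\Lambda\otimes\R/\Z$.
Its $w$-component is $t\bmod\Z$, independently of the lifts.
Multiplicative isomorphisms preserve this invariant, so the theories with $t\in[0,1)$ are pairwise nonisomorphic.
\end{proof}

\begin{example}
The set $\Gamma(K(\Z))$ of Example~\ref{ex:K} satisfies the hypothesis of Theorem~\ref{thm:ring}, since $s+s'+1$ is either equal to $1$ or congruent to $2$ or $3$ modulo $4$.
Hence there is at most one multiplicative theory over $K(\Z)$, up to unique isomorphism.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
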